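\documentclass[reqno, 10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fix}{\mathsf{Fix}}
\newcommand{\ax}{\mathsf{Ax}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmkintro}{Remark}

\begin{document}

\title[Entropy and size of balls in groups with acylindrical splittings]{Entropy and size of balls in groups\\ with acylindrical splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
Let $G$ be a group with a non-elementary $k$-acylindrical splitting, and let $S$ be a finite generating set of entropy $E$. We prove that the ball of radius $r$ has at most $1000\,e^{(r+k+1)E}$ elements; in particular $|S|\le 1000\,e^{(k+2)E}$. Acylindricity is needed only along one axis, and in this generality the bound on $|S|$ is optimal for every $k$, up to a universal factor. Among $k$-acylindrical splittings, the exponent $k+2$ is optimal for $k=0,2,4$, and is always less than twice the optimal one. For acylindrical splittings over abelian groups we prove the bound $|S|\le 1000\,e^{6E}$, which does not involve $k$, and we show that the exponent $6$ is optimal.

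\tableofcontents

\section*{Introduction}

The subject of this paper is the number of elements that a generating set of given entropy can have, in a group acting on a simplicial tree $\T$. All actions on trees will be by automorphisms and without inversions. An action is {\em $k$-acylindrical}, for an integer $k\ge0$, if no non-trivial element fixes pointwise a segment of length $k+1$. It is {\em non-elementary} if it preserves no vertex and no line. Given a finite generating set $S$ of $G$, we write $|\;|_S$ for the word length relative to $S\cup S^{-1}$, we write $B(r)$ for the ball of radius $r$, and we set
$$\Ent(G,S)=\lim_{r\to\infty}\frac1r\log|B(r)|,\qquad \omega=e^{\Ent(G,S)}.$$

Cerocchi and Sambusetti \cite[Theorem 1]{CS} showed that, for a non-elementary $k$-acylindrical action and $|S|=n$, one has\footnote{We quote the constants of the arXiv version of \cite{CS}.}
\begin{equation}\label{eqCS}
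\Ent(G,S)\ge\frac{\log\left(\sqrt[32]{n}-1\right)}{80(k+3)},
\end{equation}
and they derived from this a series of finiteness theorems. Their inequality bounds $n$ by a quantity of the order of $\omega^{2560(k+3)}$. Our first result lowers the exponent to $k+2$:

\begin{thmintro}[Entropy-Cardinality inequality]\label{thmEC}
Let $G$ act non-elementarily and $k$-acylindrically on a tree, and let $S$ be a generating set with $n$ elements. Then
$$\Ent(G,S)\ge\max\left\{\frac{\log (n/1000)}{k+2}\,,\ \frac{\log n}{k+32}\right\}.$$
\end{thmintro}

Inequalities of this kind go back to Arzhantseva and Lysenok \cite{AL}, for hyperbolic groups. After \cite{CS}, the closest result is due to Delzant and Steenbock \cite[Theorem 1.11]{DS}, who built on work of Razborov \cite{Ra}, Safin \cite{Sa} and Button \cite{Bu}. If segments of length $\kappa$ have trivial stabilizers, their theorem gives $\Ent(G,S)\ge\frac12\log(\alpha n)$ with $\alpha=10^{-15}\kappa^{-2}$, {\em provided that the displacement of $S$ is at least $10^{14}\kappa$}; for free products this proviso is not needed. For arbitrary generating sets, bounds of the form $\beta\log(\alpha n)$ are proved by Wan and Yang \cite[Theorem 1.7]{WY}. See \cite{CoS}, \cite{Fu}, \cite{Ke} for related results on hyperbolic spaces. Several of these papers also treat products of non-symmetric sets, which we do not consider.

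\vspace{1mm}
Theorem \ref{thmEC} follows from an estimate which holds for balls of every radius, under a weaker assumption. Call a segment of $\T$ {\em rigid} if its pointwise stabilizer is trivial, and call a line {\em $k$-acylindrical} if all its subsegments of length $k+1$ are rigid. Let $\tau(g)$ denote the translation length of $g$, and put
$$L(S)=\tfrac12\max\{\tau(g)\,:\,|g|_S\le2\}.$$
This is the joint minimal displacement of $S$ (cp. \cite{BF}). It is at least $1$ whenever $G$ fixes no vertex.

\begin{thmintro}[Size of balls]\label{thmballs}
Let $G$ act non-elementarily on a tree, and let $S$ be a finite generating set. Assume that some $g\in G$, with $|g|_S\le2$ and $\tau(g)=2L\ge2$, has a $k$-acylindrical axis. Then, for all $r\ge0$:
\begin{itemize}
\item[(i)] $|B(r)|\le1000\,\omega^{\,r+k+1}$;
\item[(ii)] $|B(r)|\le1000\,(k+1)\,\omega^{\,r+1+\lfloor k/L\rfloor}$.
\end{itemize}
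In particular, both estimates hold with $L=L(S)$ if the action is $k$-acylindrical.
\end{thmintro}

By (ii), the coefficient $\frac12$ of Delzant and Steenbock is valid as soon as $L(S)>k$. Upper bounds of the form $C\omega^r$ are classical for hyperbolic groups \cite{Co}, and are closely related to the concatenation arguments of \cite{FS} and \cite{Fu}. The point here is the precise dependence of $C$ on $\omega$.

Many splittings of geometric origin, such as those of $3$-manifold groups, have abelian edge groups. In this case the acylindricity constant disappears altogether:

\begin{thmintro}[Abelian edge groups]\label{thmab}
Let $G$ act non-elementarily on a tree with abelian edge stabilizers, and assume that every non-trivial element has a bounded set of fixed points. Then $|B(r)|\le1000\,\omega^{\,r+5}$ for every finite generating set $S$ and all $r\ge0$. In particular,
$$\Ent(G,S)\ge\tfrac16\log\left(|S|/1000\right).$$
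\end{thmintro}

The next statement measures the accuracy of these estimates.

\begin{thmintro}[Optimality]\label{thmopt}
Each of the following occurs with $|S|$ arbitrarily large, the actions being non-elementary:
\begin{itemize}
\item[(i)] for every $k$, the assumptions of Theorem \ref{thmballs} hold and $|S|\ge\frac13\,\omega^{k+2}$;
\item[(ii)] for $k=0,2,4$, the group is a $k$-acylindrical amalgamated product over an abelian group and $|S|>\omega^{k+2}$;
\item[(iii)] for every $k$, the group is a fixed torsion-free, finitely presented group with a fixed $k$-acylindrical action, and $|S|\ge\frac13\,\omega^{\lfloor k/2\rfloor+2}$;
\item[(iv)] for every even $k\ge2$, the action is $k$-acylindrical, $L(S)=k$ and $|S|>\omega^3$.
\end{itemize}
\end{thmintro}

Thus the bound on $|S|$ given by Theorem \ref{thmballs}(i) is optimal for every $k$, up to a factor $3000$. By (iii), the inequality $\Ent(G,S)\ge\frac12\log(\alpha|S|)$ is false without an assumption on the displacement, even if $\alpha$ may depend on the group and on the action. By (iv), the assumption $L(S)>k$ cannot be relaxed to $L(S)\ge k$.

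Given a class of actions, let its {\em optimal exponent} be the infimum of the numbers $c$ such that $|S|/\omega^c$ is bounded, over all the actions in the class and all finite generating sets.

\begin{corintro}\label{corexp}
The optimal exponent of non-elementary $k$-acylindrical actions is:
\begin{itemize}
\item[(i)] $k+2$ if $k=0,2,4$, and between $\lfloor k/2\rfloor+2$ and $k+2$ for every $k$;
\item[(ii)] for actions with abelian edge stabilizers, $2$ if $k=0$, $4$ if $k=2,3$, and $6$ for every $k\ge4$;
\item[(iii)] for amalgamated products acting on their Bass-Serre trees, $2\lfloor k/2\rfloor+2$ if $k\le5$.
\end{itemize}
\end{corintro}

\begin{rmkintro}
We do not determine the optimal exponent in (i) for $k\neq0,2,4$, where a factor smaller than $2$ separates our bounds, nor in (ii) for $k=1$. The constant $1000$ has not been optimized.
\end{rmkintro}

The proof does not go through Schottky subgroups of large rank, as in \cite{CS}. It uses the Poincar\'e series, in the spirit of Patterson's construction \cite{Pa} and of Sullivan's shadow lemma \cite{Su}. For each $\lambda>\omega$ this series gives a probability measure on $\T$ which every generator distorts by a factor at most $\lambda$. Removing the half-trees of mass at most $\frac13$ leaves a segment $J$, and the translates of $J$ by $B(R)$ have room for only $O(\lambda^R)$ well separated points. On the other hand, after appending $k+1$ letters, half of the elements of $B(r)$ can be recovered from the image of one vertex of $J$. These images are well separated unless half of $J$ is periodic, and then we count the translates of an axis instead. The alternative between a periodic and a non-periodic case is borrowed from \cite{Sa} and \cite{DS}.

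\vspace{1mm}
We record two applications of the estimate for balls.

\vspace{2mm}
{\bf A. Approximation and continuity of the entropy.}

\begin{corintro}\label{corcont}
If $G$ acts non-elementarily and $k$-acylindrically on a tree, then for every finite generating set $S$ and every integer $r\ge1$
$$\frac{\log(|B(r)|/1000)}{r+k+1}\le\Ent(G,S)\le\frac{\log|B(r)|}{r}.$$
Hence, for fixed $k$, the entropy is continuous on the set of marked groups admitting such an action.
\end{corintro}

{\bf B. Spaces with bounded entropy and diameter.}

\noindent For a proper isometric action on a metric space $X$, let $\Ent(G\curvearrowright X)$ be the exponential growth rate of the number of orbit points in balls.

\begin{corintro}\label{cororbit}
Let $G$ act non-elementarily and $k$-acylindrically on a tree. Let $G$ also act properly by isometries on a proper geodesic space $X$, with $\diam(G\backslash X)\le D$ and $\Ent(G\curvearrowright X)\le E$. Then, for all $x\in X$ and $R\ge0$,
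$$\left|\{h\in G\,:\,d(x,hx)\le R\}\right|\le1000\,e^{E\,(R+2(k+1)D)}.$$
If the edge stabilizers are abelian, $k+1$ can be replaced by $5$.
\end{corintro}

\noindent For instance, the groups of the non-geometric $3$-manifolds studied in \cite{CS} have $4$-acylindrical splittings (cp. \cite{WZ}). The number of their $2D$-short generators is therefore at most $1000\,e^{12ED}$, where \cite{CS} gives $(e^{1120ED}+1)^{32}$.

\section{Balls in groups acting on trees}\label{secballs}

{\small\em
\noindent In this part we prove Theorems \ref{thmEC}, \ref{thmballs} and \ref{thmab}. After some preliminaries on axes (\S\ref{ssbasic}), we construct the segment $J$ (\S\ref{sscore}) and count its translates (\S\ref{sscount}--\ref{ssperiodic}). The proofs are assembled in \S\ref{ssproofs}, and \S\ref{ssodd} contains a refinement for odd $k$.}

\vspace{2mm}
Throughout, $G$ acts non-elementarily on $\T$ and $S$ is a finite generating set. With Corollary \ref{cororbit} in mind, we allow a more general length than $|\;|_S$. We fix a function $\|\;\|:G\to[0,\infty)$ such that
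$$\|1\|=0,\qquad\|h^{-1}\|=\|h\|,\qquad\|hh'\|\le\|h\|+\|h'\|,\qquad\|s\|\le1\ \text{ for }s\in S.$$
We assume that the balls $B(r)=\{h:\|h\|\le r\}$ are finite and that $\omega=\limsup_{r\to\infty}|B(r)|^{1/r}$ is finite. Theorems \ref{thmballs} and \ref{thmab} will be proved for these balls and this $\omega$.

\subsection{Basic facts on axes}\label{ssbasic}${}$

\noindent We identify subtrees with their sets of vertices. A {\em half-tree} is one of the two components left by the removal of an open edge. The closest point projection onto a subtree $U$ is denoted $p_U$. An {\em axis} is a line of the form $\ax(f)$ with $f\in G$ hyperbolic, and its {\em period} is the least translation length of such an $f$. The following facts are standard (cp. \cite[\S I.6]{Se}).

\begin{lem}\label{lemstandard}${}$
\begin{itemize}
\item[(i)] Let $y_0,\dots,y_N$ be the consecutive vertices of a segment, and $1\le\theta<N$. If $fy_i=y_{i+\theta}$ for $0\le i\le N-\theta$, then $f$ is hyperbolic, $\tau(f)=\theta$, and $\ax(f)$ contains the segment.
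\item[(ii)] If $a,b$ are elliptic with disjoint fixed sets, then $\tau(ab)=2\,d_\T(\fix(a),\fix(b))$.
\item[(iii)] The set $S$ contains a hyperbolic element, or two elliptic elements with disjoint fixed sets. Hence $L(S)\ge1$.
\end{itemize}
\end{lem}

\begin{lem}\label{lemaxes}
Let $A$ be an axis of period $\theta$.
\begin{itemize}
\item[(i)] If $A$ contains a rigid segment of length $k+1$, then $A$ is $(k+\theta-1)$-acylindrical.
\item[(ii)] If $A$ is $\kappa$-acylindrical and $hA\neq A$, then $A\cap hA$ has at most $\kappa+\theta+1$ vertices.
\item[(iii)] Under the assumptions of Theorem \ref{thmab}, $A$ is $2\theta$-acylindrical.
\end{itemize}
\end{lem}

{\em Proof}. Let $f$ translate $A$ by $\theta$. Every subsegment of $A$ of length $k+\theta$ contains the image of the given rigid segment under a power of $f$. This proves (i).

If $A\cap hA$ contains a segment of length $\kappa+\theta+1$, then $f$ and one of $hf^{\pm1}h^{-1}$ agree on a subsegment of length $\kappa+1$. They are therefore equal, and $hA=A$. This proves (ii).

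For (iii), let $x\neq1$ be such that $\fix(x)\cap A$ is a segment of length $N\ge1$. Let $i\ge0$ be the integer with $i\theta<N\le(i+1)\theta$. Each of $f^ixf^{-i}$ and $f^{-i}xf^{i}$ fixes an edge which $x$ fixes too, so it commutes with $x$. Hence these two elements preserve the bounded tree $\fix(x)$, and they fix its centre $c$, which is a vertex or the midpoint of an edge. This means that $x$ fixes $f^{-i}c$ and $f^ic$. The geodesic between these points runs along $A$ for a length $2i\theta$. So $2i\theta\le N\le(i+1)\theta$, whence $i\le1$ and $N\le2\theta$. \qed

\subsection{A measure on the tree and its core}\label{sscore}${}$

\noindent Fix a real number $\lambda>\omega$ and a vertex $v_*$. The series $Z=\sum_{h\in G}\lambda^{-\|h\|}$ converges, and
$$\mu(Y)=\frac1Z\sum_{h\,:\,hv_*\in Y}\lambda^{-\|h\|}$$
is a probability measure on the vertices of $\T$. By the triangle inequality,
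\begin{equation}\label{eqmu}
\mu(hY)\ge\lambda^{-\|h\|}\mu(Y)\qquad\text{for all }h\in G,\ Y\subset\T.
\end{equation}
We will prove every estimate with $\lambda$ in place of $\omega$, and then let $\lambda$ tend to $\omega$.

The first lemma is a form of the usual ping-pong argument for uniform growth (cp. \cite{BH}).

\begin{lem}\label{lemlambda}
We have $\lambda^2>\frac85$. Consequently, $i+2\le\frac52\lambda^i$ for every integer $i\ge0$.
\end{lem}

{\em Proof}. Take $g$ hyperbolic with $\|g\|\le2$, and $s\in S$ such that $g'=sgs^{-1}$ has a different axis. If the two axes are disjoint, let $v\in\ax(g)$ and $v'\in\ax(g')$ be their closest points. If they meet, let $v=v'$ be an endpoint of the intersection, and replace $g,g'$ by their inverses if necessary, so that both move $v$ out of the intersection. Let $Y$ be the half-tree of vertices projecting to $\ax(g)$ strictly after $v$, in the direction of $g$, and define $Y'$ likewise. Then $Y'$ projects to $v$ on $\ax(g)$, and $Y$ projects to $v'$ on $\ax(g')$. Hence
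$$Y\cap Y'=\varnothing,\qquad g(Y\cup Y')\subset Y,\qquad g'(Y\cup Y')\subset Y'.$$
Since $g^iv_*\in Y$ for large $i$, we have $\mu(Y)>0$, and (\ref{eqmu}) gives $\lambda^{-2}+\lambda^{-4}\le1$. As $\frac58+\frac{25}{64}>1$, the first claim follows. It implies the second for $i\le2$; for $i\ge2$ we use $\frac{i+3}{i+2}\le\frac54<\lambda$ and induction. \qed

\vspace{2mm}
Call a half-tree {\em light} if its mass is at most $\frac13$. The {\em core} $J$ of $\mu$ is the set of vertices which belong to no light half-tree.

\begin{lem}\label{lemcore}
The core $J$ is a finite segment, possibly reduced to a vertex. A half-tree is light if and only if it is disjoint from $J$.
\end{lem}

{\em Proof}. The half-trees lying ahead of the successive edges of a ray decrease to the empty set, so their masses tend to $0$.

Suppose that $J$ is empty. Then every vertex $w$ has a neighbour $w^+$ such that the side of the edge $[w,w^+]$ containing $w$ is light: take the first step from $w$ towards the complement of a light half-tree containing it. The two sides of an edge are not both light, so $w,w^+,w^{++},\dots$ is a ray. All the half-trees ahead of it have mass at least $\frac23$, a contradiction.

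Being an intersection of half-trees, $J$ is a subtree. Both sides of each of its edges have mass greater than $\frac13$. Therefore $J$ contains no ray and no three edges with a common vertex, and it is a finite segment.

Light half-trees miss $J$ by definition. Conversely, a half-tree disjoint from $J$ lies in a component $Y$ of $\T\setminus J$, which is cut off by an edge $[w,w']$ with $w\in Y$ and $w'\in J$. Some light half-tree contains $w$. It does not contain $w'$, so it equals $Y$. \qed

\vspace{2mm}
From now on, $\Delta$ is the number of vertices of $J$, and $o$ is a central vertex of $J$. Thus $J$ extends on both sides of $o$ for a length at least
$$\rho:=\left\lfloor\frac{\Delta-1}2\right\rfloor\ge\frac\Delta2-1.$$

\subsection{Counting points on the translates of the core}\label{sscount}${}$

\noindent We say that two vertices are {\em aligned} if one of them lies on the geodesic from the other to $o$. We write $B(R)J$ for the union of the segments $hJ$ with $h\in B(R)$.

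\begin{prop}\label{propcount}
Let $R\ge0$, let $M\ge1$ be an integer, and let $W\subset B(R)J$. If any two distinct aligned vertices of $W$ are at distance at least $\Delta/M$, then
$$|W|\le12\,M\lambda^R.$$
In particular, $|B(R)J|\le12\,\Delta\lambda^R$.
\end{prop}

{\em Proof}. Let $U$ be the convex hull of $B(R)J$. It is a finite tree containing $o$, and we may assume that it has $n_1\ge2$ leaves. It has at most $n_1-2$ vertices of degree greater than $2$. Cutting $U$ at these vertices and at $o$, we obtain fewer than $2n_1$ closed arcs. Any two vertices of one arc are aligned.

Consider an arc containing $N\ge1$ points of $W$, say $w_1,\dots,w_N$ in this order. Select the points $w_i$ with $i=M+1,\,3M+1,\,5M+1,\dots$ and $i+M\le N$. Their number is $\nu=\lfloor(N-1)/2M\rfloor$, so $N\le2M(\nu+1)$. If $n_2$ is the total number of points selected on all the arcs, we get
\begin{equation}\label{eqW}
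|W|\le2M(n_2+2n_1).
\end{equation}
The points selected on an arc are at distance at least $\Delta$ from its ends, and at least $2\Delta$ from each other. Through each of them choose a segment $hJ$ with $h\in B(R)$. These segments lie in $U$ and have length $\Delta-1$. So they lie in the interior of the arc and are pairwise disjoint.

For such a segment, the complement of $p_U^{-1}(hJ)$ consists of two half-trees disjoint from $hJ$. Their images under $h^{-1}$ are light, by Lemma \ref{lemcore}. Hence (\ref{eqmu}) gives $\mu(p_U^{-1}(hJ))\ge\frac13\lambda^{-R}$.

Similarly, a leaf $w$ of $U$ lies in some $hJ$ with $h\in B(R)$. The set $h^{-1}p_U^{-1}(w)$ is a half-tree meeting $J$, so $\mu(p_U^{-1}(w))\ge\frac13\lambda^{-R}$.

We have found $n_1+n_2$ disjoint sets of mass at least $\frac13\lambda^{-R}$. Thus $n_1+n_2\le3\lambda^R$, and (\ref{eqW}) gives the estimate. For the last assertion take $M=\Delta$. \qed

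\subsection{From group elements to points}\label{sspoints}${}$

\noindent Let $g=ab$ be hyperbolic, with $\|a\|,\|b\|\le1$ and $\tau(g)=2L$. Number the vertices of $\ax(g)$ as $(v_i)_{i\in\Z}$, so that $v_0$ is the projection of $o$ and $gv_i=v_{i+2L}$. For a vertex $z$, let $\xi(z)$ be the index of its projection to $\ax(g)$; thus $\xi(gz)=\xi(z)+2L$. For a sign $\varepsilon=\pm1$ and an integer $i\ge0$, put
$$X_i^\varepsilon(R)=\{h\in B(R)\,:\,\varepsilon\,\xi(h^{-1}o)\ge i\}.$$
These sets decrease as $i$ grows.

\begin{lem}\label{lemescape}
Fix $r\ge0$ and a parity. There is a sign $\varepsilon$ such that, for all integers $j\ge0$ of that parity,
$$|B(r)|\le2\,\big|X^\varepsilon_{\lceil jL\rceil}(r+j)\big|.$$
\end{lem}

{\em Proof}. The map $h\mapsto hg^{-\varepsilon}$ injects $X_i^\varepsilon(R)$ into $X_{i+2L}^\varepsilon(R+2)$, so it is enough to treat $j=0$ and $j=1$. The case $j=0$ is clear. For $j=1$, let $h\in B(r)$ and $z=h^{-1}o$. Since $az=gb^{-1}z$, we have $\xi(az)-\xi(b^{-1}z)=2L$. So $\xi(az)\ge L$ or $\xi(b^{-1}z)\le-L$; that is,
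$$ha^{-1}\in X^{+1}_{\lceil L\rceil}(r+1)\qquad\text{or}\qquad hb\in X^{-1}_{\lceil L\rceil}(r+1).$$
One of the two possibilities holds for at least half of the elements $h$. \qed

\vspace{2mm}
Given $\varepsilon$, choose $y\in J$ at distance $\rho$ from $o$ such that $o\in[y,v_\varepsilon]$. This is possible because $J$ extends on both sides of $o$. For $i\ge1$ set
$$I_i^\varepsilon=[y,v_{\varepsilon i}].$$
This segment begins with $[y,o]\subset J$ and ends with $[v_0,v_{\varepsilon i}]$, and its length is at least $\rho+i$. If $\varepsilon\,\xi(z)\ge i$, then $I_i^\varepsilon$ is an initial segment of $[y,z]$. Therefore
\begin{equation}\label{eqinitial}
hI_i^\varepsilon\ \text{ is an initial segment of }[hy,o],\quad\text{ for all }h\in X_i^\varepsilon(R).
\end{equation}

\begin{lem}\label{lemX}
Let $i\ge1$, and assume that $I=I_i^\varepsilon$ is rigid. Then:
\begin{itemize}
\item[(i)] $|X_i^\varepsilon(R)|\le12\,\Delta\lambda^R$;
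\item[(ii)] $|X_i^\varepsilon(R)|\le384\,\lambda^R$, unless $I$ lies on an axis of period less than $\Delta/32$.
\end{itemize}
\end{lem}

{\em Proof}. By (\ref{eqinitial}), the vertex $hy$ determines the restriction of $h\in X_i^\varepsilon(R)$ to $I$, and hence $h$ itself. So $h\mapsto hy$ is a bijection from $X_i^\varepsilon(R)$ onto a subset $W$ of $B(R)J$. Now (i) follows from Proposition \ref{propcount}.

If $|W|>384\lambda^R$, the same proposition with $M=32$ provides $h,h'\in X_i^\varepsilon(R)$ such that $h'y$ lies on $[hy,o]$, at a distance $\theta$ from $hy$ with $1\le\theta<\Delta/32$. Let $y=y_0,\dots,y_N$ be the vertices of $I$. Then $N\ge\rho+1\ge\Delta/2>\theta$, and (\ref{eqinitial}) gives $h'y_l=hy_{l+\theta}$ for $0\le l\le N-\theta$. By Lemma \ref{lemstandard}(i), the element $h^{-1}h'$ has translation length $\theta$ and its axis contains $I$. \qed

\subsection{Cores running along an axis of small period}\label{ssperiodic}${}$

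\noindent The exceptional case of Lemma \ref{lemX}(ii) is handled by counting lines.

\begin{prop}\label{propperiodic}
Let $A$ be a $\kappa$-acylindrical axis of period $\theta$, containing a subsegment $J_0$ of $J$ of length $\rho$. Set $P=\kappa+\theta+1$. If $P\le\Delta/8$, then for all $r\ge0$
$$|B(r)|\le384\,\lceil P/\theta\rceil\,\lambda^{r+1}.$$
\end{prop}

{\em Proof}. {\em Step 1. The number $n(R)$ of distinct lines $hA$, with $h\in B(R)$, is at most $96\lambda^R$.}

For each such line choose one $h\in B(R)$ representing it, and an endpoint $w$ of $hJ_0$ farthest from $o$. The first $\lceil\rho/2\rceil$ edges of $[w,o]$ lie on $hA$. Suppose that the vertex $w'$ attached to a different line lies on $[w,o]$, at distance $\delta\ge0$ from $w$. Then the two lines share at least $\lceil\rho/2\rceil-\delta+1$ vertices. By Lemma \ref{lemaxes}(ii),
$$\delta\ge\frac\rho2+1-P>\frac\Delta4-\frac\Delta8=\frac\Delta8.$$
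So the vertices $w$ are distinct, and Proposition \ref{propcount} applies to them with $M=8$.

\vspace{1mm}
{\em Step 2. If $Q\subset A$ is a segment with at most $P$ vertices, then at most $2\lceil P/\theta\rceil\,n(R)$ elements $h\in B(R)$ satisfy $p_A(h^{-1}o)\in Q$.}

The setwise stabilizer $G_A$ acts faithfully on $A$, and the translations by multiples of $\theta$ form a subgroup of index at most $2$ in it. The elements $h$ with $hA=h_0A$ are the $h_0f$ with $f\in G_A$. For these, $p_A(h^{-1}o)=f^{-1}p_A(h_0^{-1}o)$, which lies in $Q$ for at most $2\lceil P/\theta\rceil$ choices of $f$.

\vspace{1mm}
{\em Step 3. Conclusion.}

Choose $s\in S$ with $sA\neq A$, and put $Q=p_A(sA)$ and $Q'=p_A(s^{-1}A)$. Each of these is a single vertex or the intersection of two distinct translates of $A$, so it has at most $P$ vertices. We use the elementary case, for trees, of Behrstock's inequality \cite{Be}. If a vertex $z$ satisfies $p_A(z)\notin Q$, then the geodesic from $z$ to $sA$ passes through $p_A(z)$. Hence $p_{sA}(z)\in p_{sA}(A)=sQ'$, that is, $p_A(s^{-1}z)\in Q'$. Taking $z=h^{-1}o$, we see that every $h\in B(r)$ satisfies
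$$p_A(h^{-1}o)\in Q\qquad\text{or}\qquad p_A((hs)^{-1}o)\in Q'.$$
By Step 2, $|B(r)|\le2\lceil P/\theta\rceil\,(n(r)+n(r+1))$, and Step 1 ends the proof. \qed

\subsection{Proof of Theorems \ref{thmEC}, \ref{thmballs} and \ref{thmab}}\label{ssproofs}${}$

\vspace{1mm}
{\em Proof of Theorem \ref{thmballs}}. Let $j=k+1$ for assertion (i), and $j=\lfloor k/L\rfloor+1$ for assertion (ii). In both cases $jL>k$. Apply \S\ref{sspoints} to $g$, and let $\varepsilon$ be given by Lemma \ref{lemescape} for the parity of $j$. Then
\begin{equation}\label{eqmain}
|B(r)|\le2\,|X^\varepsilon_{k+1}(r+j)|.
\end{equation}
The segment $I=I^\varepsilon_{k+1}$ contains a subsegment of $\ax(g)$ of length $k+1$, which is rigid. If $I$ lies on no axis of period less than $\Delta/32$, then $|B(r)|\le768\lambda^{r+j}$ by Lemma \ref{lemX}(ii), and we are done.

Assume now that $I$ lies on an axis $A$ of period $\theta<\Delta/32$. By Lemma \ref{lemaxes}(i), this axis is $(k+\theta-1)$-acylindrical. There are two cases.

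\vspace{1mm}
(a) $k\le\Delta/16$. Proposition \ref{propperiodic} applies with $P=k+2\theta\le\Delta/8$, and gives
$$|B(r)|\le384\,(k+2)\,\lambda^{r+1}.$$
This implies (ii). By Lemma \ref{lemlambda} the right-hand side is at most $960\lambda^{r+k+1}$, which gives (i).

\vspace{1mm}
(b) $k>\Delta/16$. By (\ref{eqmain}) and Lemma \ref{lemX}(i) we have $|B(r)|\le24\Delta\lambda^{r+j}\le384\,k\lambda^{r+j}$, which gives (ii). To obtain (i), we append fewer letters. Let $i$ be the even integer with
$$0\le i\le\Delta/16<i+2.$$
Then $j'=k+1-i$ is positive and has the parity of $j=k+1$. The segment $I^\varepsilon_{j'}\subset I\subset A$ has length at least
$$\rho+j'\ge\frac\Delta2+k-\frac\Delta{16}\ge k+\theta,$$
so it is rigid. Since $L\ge1$, Lemmas \ref{lemescape}, \ref{lemX}(i) and \ref{lemlambda} yield
$$|B(r)|\le2\,|X^\varepsilon_{j'}(r+j')|\le24\,\Delta\,\lambda^{r+k+1-i}\le384\,(i+2)\,\lambda^{-i}\,\lambda^{r+k+1}\le960\,\lambda^{r+k+1}.$$
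Letting $\lambda$ tend to $\omega$ concludes the proof. \qed

\vspace{3mm}
{\em Proof of Theorem \ref{thmEC}}. By Lemma \ref{lemstandard}(iii), Theorem \ref{thmballs}(i) applies, and $n\le|B(1)|\le1000\,\omega^{k+2}$. By Lemma \ref{lemlambda} we have $\omega^{30}\ge(8/5)^{15}>1000$, so $n\le\omega^{k+32}$ as well. \qed

\vspace{3mm}
{\em Proof of Theorem \ref{thmab}}. Take a hyperbolic element $g$ with $|g|_S\le2$, and let $\tau(g)=2L$. By Lemma \ref{lemaxes}(iii), its axis is $k$-acylindrical for $k=4L$. So (\ref{eqmain}) holds with $j=5$, for a suitable sign $\varepsilon$. By Lemma \ref{lemX}(ii), either $|B(r)|\le768\lambda^{r+5}$, or $I^\varepsilon_{k+1}$ lies on an axis $A$ of period $\theta<\Delta/32$. In the second case $A$ is $2\theta$-acylindrical, again by Lemma \ref{lemaxes}(iii). Proposition \ref{propperiodic} then applies with $P=3\theta+1\le4\theta<\Delta/8$, and gives
$$|B(r)|\le384\cdot4\,\lambda^{r+1}\le960\,\lambda^{r+3}.$$
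In both cases we conclude by letting $\lambda$ tend to $\omega$. \qed

\subsection{A refinement for odd $k$}\label{ssodd}${}$

\noindent Here $\|\;\|$ is the word length. The next statement applies to every amalgamated product, since all translation lengths on its Bass-Serre tree are even.

\begin{prop}\label{propodd}
Assume that the action is $k$-acylindrical with $k$ odd, and that no element of $S$ has translation length $1$. Then $|S|\le1000\,(k+1)\,\omega^{k+1}$.
\end{prop}

{\em Proof}. If $L(S)>1$, then $\lfloor k/L(S)\rfloor\le k-1$ and we apply Theorem \ref{thmballs}(ii). Let $L(S)=1$. Then all the elements of $S$ are elliptic. By Lemma \ref{lemstandard}, their fixed sets are at distance at most $1$ from each other, and there are $a,b\in S$ whose fixed sets are separated by an edge $[\alpha,\beta]$, with $a\alpha=\alpha$ and $b\beta=\beta$. A subtree at distance at most $1$ from both $\fix(a)$ and $\fix(b)$ contains $\alpha$ or $\beta$. Hence $S\subset G_\alpha\cup G_\beta$.

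Let $Y_\alpha\ni\alpha$ and $Y_\beta\ni\beta$ be the two sides of the edge. By symmetry we may assume that $\mu(Y_\alpha)\ge\frac12$. Put $u=b(ab)^{(k-1)/2}$ and $u'=a(ba)^{(k-1)/2}$. The path $\alpha,\beta,b\alpha,ba\beta,\dots,u\alpha$ is a geodesic of length $k+1$, and $uY_\alpha$ is the half-tree ahead of its last edge. By acylindricity, the sets $huY_\alpha$ with $h\in G_\alpha$ are pairwise disjoint. So (\ref{eqmu}) gives $|S\cap G_\alpha|\le2\lambda^{k+1}$.

In the same way, the sets $hu'Y_\beta$ with $h\in S\setminus G_\alpha$ are pairwise disjoint. Each lies in $hY_\alpha\subset Y_\beta$ and has mass at least $\lambda^{-k-1}\mu(Y_\beta)$. Since $\mu(Y_\beta)\ge\mu(bY_\alpha)>0$, we get $|S\setminus G_\alpha|\le\lambda^{k+1}$. Thus $|S|\le3\,\omega^{k+1}$ in this case. \qed

\section{Examples and applications}

\subsection{Actions which are simply transitive on paths}\label{sspaths}${}$

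\vspace{1mm}
{\em Proof of Theorem \ref{thmopt}, (ii) and (iv)}. Let $q\ge3$ be a prime. The affine group $\mathrm{Aff}(\F_q)$ is simply transitive on ordered pairs of distinct elements of $\F_q$. Let $\Theta$ be the graph with two vertices, joined by $q$ edges indexed by $\F_q$, and let $K$ be the complete bipartite graph on two copies of $\F_q$. For $\ell=1,2,3$ consider the following action, in which $\Z_2$ exchanges the two sides of the graph:
$$\begin{array}{c|c|c|c}
\ \ell\ &\text{graph}&\text{group}&\text{stabilizer of an oriented edge}\\ \hline
1&\Theta&\F_q\times\Z_2&1\\
2&\Theta&\mathrm{Aff}(\F_q)\times\Z_2&\F_q^*\\
3&K&\mathrm{Aff}(\F_q)^2\rtimes\Z_2&\F_q^*\times\F_q^*
\end{array}$$
In each case the group is simply transitive on oriented non-backtracking paths of length $\ell$. Let $G$ be the group of all lifts of these automorphisms to the universal cover, which is the $q$-regular tree $T_q$. Then $G$ is simply transitive on oriented segments of length $\ell$ of $T_q$, and the stabilizers of oriented edges are those in the table. The stabilizer of a vertex $v$ has order $|G_v|=q(q-1)^{\ell-1}$.

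Let $\T$ be the barycentric subdivision of $T_q$. The action on $\T$ is non-elementary and without inversions, and its quotient is a segment of length one. So $G$ is an amalgamated product over an abelian group. An element fixing a segment of length $2\ell-1$ of $\T$ fixes a segment of length $\ell$ of $T_q$. Hence the action on $\T$ is $k$-acylindrical, with $k=2\ell-2$.

Let $b\in G$ invert an edge of $T_q$ at $v$, and let $S=G_v\cup\{b\}$. The orbit of $v$ under $\langle S\rangle$ contains all the neighbours of $v$, hence all the vertices of $T_q$. So $S$ generates $G$. A word of length $r$ contains at most $(r+1)/2$ maximal blocks of letters $b^{\pm1}$, and each block moves $v$ by at most $1$ in $T_q$. Thus $B(r)v$ lies in a ball of radius $(r+1)/2$ of $T_q$, and $\omega^2\le q-1$. We obtain
$$|S|>(q-1)^\ell\ge\omega^{2\ell}=\omega^{k+2},$$
which proves (ii).

For (iv), take $\ell=2$ and the generating set $S'=\{h\in G:d_{T_q}(v,hv)\le1\}$. Its growth rate satisfies $\omega\le q-1$, so $|S'|=(q+1)q(q-1)>\omega^3$. Every element of $S'$ moves $v$ by at most $2$ in $\T$, and $S'$ contains a translation by one edge of $T_q$. Hence $L(S')=2=k$. Dividing each edge of $\T$ into $i$ parts multiplies both numbers by $i$. \qed

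\subsection{Shifts of right-angled Artin groups}\label{ssraag}${}$

\noindent Fix $m\ge0$ and consider the groups
$$N=\big\langle\,x_i,\ i\in\Z\ \big|\ [x_i,x_j]=1\text{ if }|i-j|\le m\,\big\rangle,\qquad G_m=N\rtimes\langle t\rangle,\quad tx_it^{-1}=x_{i+1}.$$
For $I\subset\Z$, the subgroup $N_I=\langle x_i:i\in I\rangle$ is the right-angled Artin group on these generators, and killing the other generators retracts $N$ onto $N_I$. We will use the following facts from \cite{Ser}. Every non-trivial element of $N$ is conjugate to a cyclically reduced element $w$. If $Q$ is the set of indices occurring in $w$, then a conjugate of $w$ lies in $N_I$ only if $Q\subset I$. Moreover, the centralizer $Z(w)$ in $N$ is contained in $N_{Q\cup Q^\perp}$, where $Q^\perp$ is the set of integers at distance at most $m$ from every element of $Q$.

For every $M\ge m$, the group $G_m$ is the HNN-extension of $N_{[0,M]}$ along the shift $N_{[0,M-1]}\to N_{[1,M]}$. In particular it is torsion-free and finitely presented. Let $\T_M$ be the Bass-Serre tree. The action is transitive on the vertices, which have infinite degree, so it is non-elementary. The element $t$ has translation length $1$, and the vertices $t^iv$ of its axis have stabilizers $N_{[i,i+M]}$.

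\begin{lem}\label{lemraagacyl}
The axis of $t$ in $\T_m$ is $m$-acylindrical. The action of $G_m$ on $\T_{2m}$ is $2m$-acylindrical.
\end{lem}

{\em Proof}. The first claim holds because $N_{[0,m]}\cap N_{[m+1,2m+1]}$ is trivial.

Let $w\neq1$ be elliptic on $\T_{2m}$. Then $w\in N$, and we may assume that it is cyclically reduced. Let $Q$ be as above, $\alpha=\min Q$ and $\beta=\max Q$, so that $Q^\perp=[\beta-m,\alpha+m]$. Suppose that $w$ fixes the vertex $ut^iv$, with $u\in N$, and put $I=[i,i+2m]$. Then $u^{-1}wu\in N_I$, so $Q\subset I$. Let $\bar u$ be the image of $u$ under the retraction onto $N_I$. We have $u^{-1}wu=\bar u^{-1}w\bar u$, hence $u\bar u^{-1}\in Z(w)$, while $ut^iv=u\bar u^{-1}t^iv$. This shows that
$$\fix(w)=Z(w)\,\sigma,\qquad\text{where }\ \sigma=\{t^iv\,:\,\beta-2m\le i\le\alpha\}.$$
If $\beta-\alpha\le m$, then $Q\cup Q^\perp\subset[\alpha-m,\alpha+m]$, so $Z(w)$ fixes the vertex $t^{\alpha-m}v$. The ball of radius $m$ around this vertex contains $\sigma$, and therefore contains $\fix(w)$. If $\beta-\alpha>m$, then $Q\cup Q^\perp\subset[\alpha,\beta]$, so $Z(w)$ fixes $\sigma$ pointwise and $\fix(w)=\sigma$. In both cases $\diam\fix(w)\le2m$. \qed

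\vspace{2mm}
For $m=0$, the following generating sets are those of Safin's example \cite{Sa}.

\begin{lem}\label{lemraaggrowth}
Let $q=2p+1$, let $H=\{x_0^{n_0}\cdots x_m^{n_m}:|n_i|\le p\}$ and let $S=H\cup\{t\}$. If $p$ is large enough, the growth rate of $(G_m,S)$ satisfies $\omega^{m+2}\le3q^{m+1}<3|S|$.
\end{lem}

{\em Proof}. Every element of $G_m$ has a shortest expression $t^{j_0}h_1t^{j_1}\cdots h_\nu t^{j_\nu}$, with $h_i\in H$ and $j_i\in\Z$, of length $\nu+\sum|j_i|$. Fix $\nu\ge1$ and the integers $j_i$, and let us count the elements which can be so written.

Moving the letters $t$ to the right, we get $h_1'\cdots h'_\nu\,t^{j_0+\dots+j_\nu}$. Here $h_i'$ lies in the abelian group $N_{W_i}$, where $W_i$ is an interval of $m+1$ integers and $W_{i+1}=W_i+j_i$. Define a {\em run} to be an integer $c$ together with a maximal non-empty set of consecutive indices $i$ such that $c\in W_i$. The powers of $x_c$ occurring along a run can all be moved into its first factor. So the element is determined by one total exponent for each run. For a run with $u$ indices this exponent takes at most $2up+1\le2^{u-1}q$ values.

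Put $e(j)=\min\{|j|,m+1\}$. There are $m+1+\sum_{i=1}^{\nu-1}e(j_i)$ runs, and their sizes add up to $(m+1)\nu$. Hence the number of elements is at most
$$q^{m+1}\prod_{i=1}^{\nu-1}q^{e(j_i)}\,2^{\,m+1-e(j_i)}.$$
Summing over $\nu$ and the $j_i$, we see that for $\lambda>1$ the series $\sum_{h\in G_m}\lambda^{-|h|_S}$ converges, and so $\omega\le\lambda$, as soon as
$$\sum_{j\in\Z}q^{e(j)}\,2^{\,m+1-e(j)}\,\lambda^{-1-|j|}<1.$$
Define $\lambda$ by $\lambda^{m+2}=3q^{m+1}$, and let $q\to\infty$. The terms with $|j|\ge m+1$ add up to $\frac23\cdot\frac{\lambda}{\lambda-1}$, which tends to $\frac23$. A term with $|j|\le m$ is at most $2^{m+1}q^{(|j|-m-1)/(m+2)}$, which tends to $0$. \qed

\vspace{3mm}
{\em Proof of Theorem \ref{thmopt}, (i) and (iii)}. We use the generating sets of Lemma \ref{lemraaggrowth}. For (i), take $m=k$, the tree $\T_m$ and $g=t^2$. For (iii), take $m=\lfloor k/2\rfloor$ and the tree $\T_{2m}$. The acylindricity assumptions hold by Lemma \ref{lemraagacyl}. \qed

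\subsection{Proof of the corollaries}${}$

\vspace{1mm}
{\em Proof of Corollary \ref{corexp}}. A $k$-acylindrical action is $k'$-acylindrical for all $k'\ge k$. So all the lower bounds follow from Theorem \ref{thmopt}, (ii) and (iii). The upper bounds follow from Theorems \ref{thmEC} and \ref{thmab} and from Proposition \ref{propodd}, except for abelian edge stabilizers and $k=3$. In that case, if some $t\in S$ has translation length $1$, then its axis is $2$-acylindrical by Lemma \ref{lemaxes}(iii), and Theorem \ref{thmballs}(i) with $g=t^2$ gives $|S|\le1000\,\omega^4$. Otherwise, $|S|\le4000\,\omega^4$ by Proposition \ref{propodd}. \qed

\vspace{3mm}
{\em Proof of Corollary \ref{corcont}}. The lower bound is Theorem \ref{thmballs}(i), and the upper bound comes from the submultiplicativity of $|B(r)|$. Both bounds are locally constant functions of the marked group, and both tend to the entropy as $r\to\infty$. So the entropy is at once a supremum and an infimum of continuous functions. \qed

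\vspace{3mm}
{\em Proof of Corollary \ref{cororbit}}. Let $M>2D$ and $\|h\|=d(x,hx)/M$. Subdividing geodesics in the usual way, one sees that the finite set $S=\{h:\|h\|\le1\}$ generates $G$. So $\|\;\|$ satisfies the assumptions of Section \ref{secballs}, with $\omega\le e^{ME}$. We apply Theorem \ref{thmballs}(i), or Theorem \ref{thmab}, with $r=R/M$, and let $M$ tend to $2D$. \qed

\end{document}
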